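\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{A short proof of the correspondence between strongly nilpotent braces and pre-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Smoktunowicz's correspondence between strongly nilpotent $\F_p$-braces and nilpotent pre-Lie algebras over $\F_p$, including her formula for the pre-Lie product. Both directions are deduced from one rescaling lemma. The proof uses neither Lazard's correspondence, nor the Baker--Campbell--Hausdorff formula, nor any expansion of $(a+b)*c$ in a brace.
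\end{abstract}

Rump suggested on page 141 of \cite{Rump} that Lazard's correspondence should lead from finite braces to pre-Lie algebras. Smoktunowicz \cite{S} made this precise as follows. If $A$ is a strongly nilpotent $\F_p$-brace of nilpotency index $k$, and $2^k<p$, then
\[a\cdot b=-\sum_{i=0}^{p-2}2^{-i}\big((2^ia)*b\big)\]
is a pre-Lie product of nilpotency index $k$. Every pre-Lie algebra of index $k$ over $\F_p$ comes in this way from exactly one such brace, namely its group of flows. These are Theorems 5 and 8 and Corollary 9 of \cite{S}. Our aim is a simpler proof of them (Theorem \ref{main}). We do not assume that $A$ is finite.

Two approaches are available in the literature. In \cite{S}, and in its extension to pre-Lie rings \cite{S2}, the element $(a+b)*c$ is expanded repeatedly, and the error terms are removed with triangular matrices indexed by nonassociative words. This is done separately for additivity and for the pre-Lie identity, and the opposite passage rests on the Baker--Campbell--Hausdorff (BCH) formula. Trappeniers \cite{T} obtained a much more general correspondence, between skew braces and post-Lie rings, by applying Lazard's theorem \cite{Lazard,K} to regular subgroups of the holomorph. There the essential difficulty is carried by Lazard's theorem, that is, by the BCH formula, its two inverse formulas, and the control of their denominators.

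The closest earlier work is \cite{T}. As in \cite{CR,DB,Rump,T}, we regard a brace as a group of affine maps and a pre-Lie algebra as a Lie algebra of affine maps. The simplification is in the passage between the two. We show that $e^{x+y}$ is a word in $e^x$ and $e^y$ by solving two linear equations in each degree (Lemma \ref{key}). Closure under the Lie bracket then follows by conjugation, and the opposite passage follows by counting elements.

The idea of separating degrees by the eigenvalues $2^m$ of doubling is taken from \cite{S}; here it is applied to associative words. Cancelling a leading error by combining rescaled copies of an approximation is Richardson extrapolation, and we borrow its multiplicative form from the work of Suzuki \cite{Su} and Yoshida \cite{Y} on product formulas. As in \cite{S2}, the number $2$ may be replaced by a primitive root, and the proof then covers all $k\leq p$.

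\section{Background information}

Throughout, $p$ is a prime, $k\geq 2$, and $\xi\in\{1,\ldots,p-1\}$ satisfies
\begin{equation}\label{xi}
\xi^m\neq\xi\ \text{ in }\F_p\qquad\text{for }1<m<k.
\end{equation}
This holds for $\xi=2$ if $2^k<p$, and for a primitive root $\xi$ if $k\leq p$. Since $\xi^p=\xi$ in $\F_p$, it forces $k\leq p$. All vector spaces are over $\F_p$.

A {\em pre-Lie algebra} is a vector space $A$ with a bilinear product such that
\[(a\cdot b)\cdot c-a\cdot(b\cdot c)=(b\cdot a)\cdot c-b\cdot(a\cdot c).\]
An {\em $\F_p$-brace} is a vector space $A$ with a group operation $\circ$ such that
\[a\circ(b+c)+a=a\circ b+a\circ c.\]
The last identity says that $a*b=a\circ b-a-b$ is linear in $b$. In particular $0$ is the identity element of $(A,\circ)$.

Let $\diamond$ stand for $\cdot$ or $*$. Put $A^{[1]}=A$, and for $n\geq2$ let $A^{[n]}$ be the span of the elements $a\diamond b$ with $a\in A^{[i]}$, $b\in A^{[n-i]}$ and $0<i<n$. This is a descending chain. If it reaches $0$, the pre-Lie algebra is called {\em nilpotent} and the brace {\em strongly nilpotent}, and the least $n$ with $A^{[n]}=0$ is the {\em nilpotency index}. Index $1$ means $A=0$.

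By a {\em filtration} we mean a chain of subspaces $A=A_1\supseteq A_2\supseteq\cdots$ with $A_k=0$. The operation $\diamond$ {\em respects} it if $A_i\diamond A_j\subseteq A_{i+j}$ for all $i,j\geq 1$. In that case $A^{[i]}\subseteq A_i$ by induction, so the index is at most $k$. Conversely, if the index is at most $k$, then $(A^{[i]})$ is the smallest filtration which $\diamond$ respects.

Let $R$ be an associative algebra with $R^k=0$. After adjoining an identity, $1+R$ is a group. For $x\in R$ put
\[e^x=\exp x=\sum_{j=0}^{k-1}\frac{x^j}{j!},\qquad
\log(1+x)=\sum_{j=1}^{k-1}\frac{(-1)^{j-1}x^j}{j}.\]
All denominators are prime to $p$, so the usual power series identities apply: $\exp:R\to1+R$ and $\log:1+R\to R$ are mutually inverse, and $e^{x+y}=e^xe^y$ when $xy=yx$. Both maps commute with conjugation. Writing $\ad_x(y)=[x,y]=xy-yx$, the binomial theorem gives
\begin{equation}\label{conj}
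e^{tx}ye^{-tx}=\sum_{j=0}^{k-1}\frac{t^j}{j!}\ad_x^{\,j}(y)
\qquad(x,y\in R,\ t\in\F_p).
\end{equation}

\section{From braces to pre-Lie algebras}

We start with the lemma on which both directions depend.

\begin{lemma}\label{key}
Let $R$ be an associative algebra with $R^k=0$, and let $x,y\in R$. Then $e^{x+y}$ belongs to the group generated by $e^x$ and $e^y$.
\end{lemma}

\begin{proof}
It is enough to treat the free case, in which the nonempty words in $x,y$ of length less than $k$ form a basis of $R$. Let $\Gamma$ be the group generated by $e^x$ and $e^y$. The algebra endomorphism $\sigma$ given by $x\mapsto\xi x$, $y\mapsto\xi y$ multiplies words of length $m$ by $\xi^m$. It sends $e^x$ and $e^y$ to their $\xi$-th powers, so $\sigma(\Gamma)\subseteq\Gamma$.

Put $z=x+y$. For $2\leq m\leq k$ we construct $P_m\in\Gamma$ with $P_m\equiv e^z\pmod{R^m}$, starting with $P_2=e^xe^y$. Given $P_m$ with $m<k$, there is a linear combination $w$ of words of length $m$ such that
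\[P_m\equiv e^z+w,\qquad \sigma(P_m)\equiv e^{\xi z}+\xi^mw\pmod{R^{m+1}}.\]
Since $wR+Rw\subseteq R^{m+1}$, for all integers $\alpha,\beta\geq0$ we have
\[P_m^{\,\alpha}\,\sigma(P_m)^\beta\equiv
e^{(\alpha+\xi\beta)z}+(\alpha+\xi^m\beta)w\pmod{R^{m+1}}.\]
By \eqref{xi} we can choose $\alpha,\beta$ with $\alpha+\xi\beta=1$ and $\alpha+\xi^m\beta=0$ in $\F_p$. Take $P_{m+1}=P_m^{\,\alpha}\sigma(P_m)^\beta$. At the end $P_k=e^z$, because $R^k=0$.
\end{proof}

\begin{proposition}\label{log}
Let $R$ be an associative algebra with $R^k=0$, and let $G$ be a subgroup of $1+R$. Then $\g=\log G$ is a Lie subalgebra of $R$.
\end{proposition}

\begin{proof}
By Lemma \ref{key}, $\g$ is closed under addition, so it is an $\F_p$-subspace. For the bracket we argue as for matrix Lie groups. If $x,y\in\g$ and $t\in\F_p$, then $e^{tx}ye^{-tx}=\log(e^{tx}e^ye^{-tx})\in\g$. Thus the right side of \eqref{conj}, read in $R/\g$, is a polynomial in $t$ of degree less than $p$ which vanishes on $\F_p$. Its coefficients are therefore zero, and the coefficient of $t$ gives $[x,y]\in\g$.
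\end{proof}

{\bf Notation 1.} Let $(A_i)$ be a filtration of $A$. Adjoin a new basis vector $v$ and put $A_0=A\oplus\F_pv$. For $i\geq1$ let
\[R_i=\{x\in\operatorname{End}(A_0):\ x(A_j)\subseteq A_{i+j}\text{ for all }j\geq0\},\qquad R=R_1.\]
Then $R_iR_j\subseteq R_{i+j}$ and $R_k=0$, so $R^k=0$. For a bilinear product $\cdot$ on $A$ and $a\in A$, define $L_a\in\operatorname{End}(A_0)$ by
\[L_a(v)=a,\qquad L_a(b)=a\cdot b\quad(b\in A).\]
The product is pre-Lie if and only if
\begin{equation}\label{prelie}
[L_a,L_b]=L_{a\cdot b-b\cdot a}\qquad(a,b\in A).
\end{equation}
Indeed, the two sides always agree on $v$, and their agreement on $A$ is the pre-Lie identity. For a brace structure on $A$, define $g_a\in\operatorname{End}(A_0)$ by
\[g_a(v)=v+a,\qquad g_a(b)=b+a*b\quad(b\in A),\]
so that $g_a(v+b)=v+a\circ b$.

\begin{theorem}\label{forward}
Let $(A,+,\circ)$ be an $\F_p$-brace of nilpotency index at most $k$. There is a pre-Lie product on $A$, of nilpotency index at most $k$, such that
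\[\{e^{L_a}:a\in A\}=\{g_a:a\in A\}.\]
\end{theorem}

\begin{proof}
Use Notation 1 with $A_i=A^{[i]}$. For $a\in A_i$ we have $g_a-1\in R_i$. Also $g_0=1$ and $g_ag_b=g_{a\circ b}$, as these equalities hold on the spanning set $v+A$. Hence $G=\{g_a:a\in A\}$ is a subgroup of $1+R$, and $\g=\log G$ is a Lie subalgebra of $R$ by Proposition \ref{log}.

Consider the linear map $\pi:\g\to A$, $\pi(x)=x(v)$. If $x(v)=0$, then $e^x\in G$ fixes $v$, so $e^x=g_0=1$ and $x=0$. Thus $\pi$ is injective. If $a\in A_i$, then $\log g_a\equiv g_a-1\pmod{R_{i+1}}$, so
\[\log g_a\in\g\cap R_i,\qquad\pi(\log g_a)\equiv a\pmod{A_{i+1}}.\]
Descending induction from $A_k=0$ gives $\pi(\g\cap R_i)=A_i$ for all $i\geq1$. In particular $\pi$ is bijective.

Define $a\cdot b=\pi^{-1}(a)(b)$. This product is bilinear, it respects $(A_i)$, and $L_a=\pi^{-1}(a)$. Therefore $\g=\{L_a:a\in A\}$. The two sides of \eqref{prelie} belong to $\g$ and agree on $v$, so they are equal.
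\end{proof}

\section{From pre-Lie algebras to braces}\label{flows}

The converse of Proposition \ref{log} can be deduced from that proposition by counting.

\begin{proposition}\label{exp}
Let $R$ be an associative algebra with $R^k=0$, and let $\g$ be a Lie subalgebra of $R$. Then $\exp\g$ is a subgroup of $1+R$.
\end{proposition}

\begin{proof}
Any two elements of $R$ generate a finite Lie subalgebra, since $R^k=0$. So we may assume that $\g$ is finite and use induction on $|\g|$, the case $\g=0$ being clear.

Take the largest $i$ with $\g\subseteq R^i$. Then $[\g,\g]\subseteq\g\cap R^{i+1}\neq\g$, so we can write $\g=\n\oplus\F_px$ with $x\neq0$ and $[\g,\g]\subseteq\n$. By induction $\exp\n$ is a group, and by \eqref{conj} it is normalised by the group $\{e^{tx}:t\in\F_p\}$. Their product $H$ is thus a group of order at most $p|\n|=|\g|$. By Proposition \ref{log}, $\log H$ is a subspace. It contains $\n$ and $x$, hence $\g$. Comparing cardinalities, $\log H=\g$.
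\end{proof}

Now let $(A,+,\cdot)$ be a pre-Lie algebra of nilpotency index at most $k$, and use Notation 1 with $A_i=A^{[i]}$. We construct its {\em group of flows}, due to Agrachev and Gamkrelidze \cite{AG}, and check that it gives a brace.

\begin{enumerate}
\item For $u\in A$ we have $L_u\in R$. Put
\[W(u)=e^{L_u}(v)-v=u+\frac1{2!}\,u\cdot u+\frac1{3!}\,u\cdot(u\cdot u)+\cdots.\]

\item Given $a\in A$, the solutions of $W(u)=a$ are the fixed points of the map $T(u)=a-(W(u)-u)$. Each term of $W(u)-u$ has at least two factors. Changing them one at a time, we see that $u-u'\in A_i$ implies $T(u)-T(u')\in A_{i+1}$. So the iterate $T^{k-1}$ is constant, and its value is the unique fixed point of $T$. Therefore $W$ is bijective, with inverse $\Omega(a)=T^{k-1}(a)$. The iteration also shows that $\Omega(a)-a$ is a linear combination of products of two or more copies of $a$, with coefficients independent of $a$.

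\item Define
\[a\circ b=a+e^{L_{\Omega(a)}}(b).\]
By \eqref{prelie} and Proposition \ref{exp}, $G=\{e^{L_u}:u\in A\}$ is a group. By step 2, $h_a=e^{L_{\Omega(a)}}$ is the only element of $G$ sending $v$ to $v+a$. Since $h_ah_b(v)=h_a(v+b)=v+a\circ b$, we get $h_ah_b=h_{a\circ b}$. As $a\mapsto h_a$ is a bijection from $A$ to $G$, it follows that $(A,\circ)$ is a group. Finally $a*b$ is linear in $b$, so $(A,+,\circ)$ is an $\F_p$-brace.
\end{enumerate}

\section{The correspondence is one-to-one}

The formula only has to be checked for groups of flows. There it is a geometric sum, as in \cite[Proposition 7]{S}.

\begin{proposition}\label{formula}
Let $(A,+,\cdot)$ be a pre-Lie algebra of nilpotency index at most $k$, and let $(A,+,\circ)$ be its group of flows. Then
\begin{equation}\label{sum}
a\cdot b=-\sum_{i=0}^{p-2}\xi^{-i}\big((\xi^ia)*b\big)\qquad(a,b\in A),
\end{equation}
and the two structures have the same nilpotency index.
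\end{proposition}

\begin{proof}
Substituting the expression for $\Omega(a)$ from step 2 into $a*b=e^{L_{\Omega(a)}}(b)-b$ gives
\begin{equation}\label{expand}
a*b=a\cdot b+\sum_{1<m<k}f_m(a,b),
\end{equation}
where $f_m(a,b)$ is a fixed linear combination of pre-Lie products of $m$ copies of $a$ and one $b$. Thus $f_m(ta,b)=t^mf_m(a,b)$ for $t\in\F_p$. The sum $\sum_{i=0}^{p-2}(\xi^{m-1})^i$ is $-1$ for $m=1$. For $1<m<k$ it is $0$, because $\xi^{p-1}=1$ and $\xi^{m-1}\neq1$. This proves \eqref{sum}.

By \eqref{expand}, $*$ respects every filtration which $\cdot$ respects, and \eqref{sum} gives the converse. So the two operations have the same smallest filtration $(A^{[i]})$, and hence the same index.
\end{proof}

We can now prove the main theorem. The case $\xi=2$, $2^k<p$ is the result of \cite{S}.

\begin{theorem}\label{main}
Let $p$, $k$ and $\xi$ satisfy \eqref{xi}, and let $A$ be a vector space over $\F_p$. Taking the group of flows is a bijection from the nilpotent pre-Lie algebra structures on $A$ of nilpotency index $k$ to the strongly nilpotent $\F_p$-brace structures on $A$ of nilpotency index $k$. Its inverse is given by \eqref{sum}. In particular, for every such brace, \eqref{sum} defines a pre-Lie algebra whose group of flows is that brace.
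\end{theorem}

\begin{proof}
By Section \ref{flows} and Proposition \ref{formula}, the map is well defined and \eqref{sum} recovers the pre-Lie product. It remains to prove surjectivity.

Let $(A,+,\circ)$ be a brace of index $k$, and take the pre-Lie product given by Theorem \ref{forward}. The map $e^{L_{\Omega(a)}}$ is one of the maps $g_c$, and it sends $v$ to $v+a$, so it equals $g_a$. Hence
\[a+e^{L_{\Omega(a)}}(b)=a+b+a*b=a\circ b.\]
So the brace is the group of flows of this pre-Lie algebra, whose index is then exactly $k$ by Proposition \ref{formula}.
\end{proof}

The pre-Lie identity is unchanged when the product is multiplied by $-1$. Hence the sum in \eqref{sum} without its sign is also a pre-Lie product, which is the form used in \cite[Theorem 5]{S}.

\medskip

{\em Remark on the relation to Lazard's correspondence.} The statements of Propositions \ref{log} and \ref{exp} are well known, and are usually obtained from the BCH formula and its inverses \cite[Chapters 9 and 10]{K}. Those formulas express the correction terms through commutators. In Lemma \ref{key} we only need the degree of the correction $w$, since rescaling cancels it whatever it is. For example, if $R^3=0$ and $p$ is odd, the proof with $\xi=2$ yields
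\[e^{x+y}=(e^xe^y)^2\,(e^{2x}e^{2y})^{(p-1)/2}.\]

\end{document}
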